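\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\Sph}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\genby}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
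\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$\IP$-objects and autoequivalences]{The $\IP$-objects and autoequivalences of a category generated by $\IP$-objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\IP^n[k]$-objects in the triangulated category generated by a tree of $\IP^n[k]$-objects, for $n\ge 2$ and $k$ even: each of them comes from a generator by $\IP$-twists and a shift. The same holds for any finite graph, provided that the morphisms between different generators lie in the middle degree. We then show that the group of all autoequivalences is the semidirect product of a right-angled Artin group of $\IP$-twists with the standard autoequivalences, and that the category determines the graph. The results apply to line bundles of degree zero on hyperk\"ahler varieties and to exact Lagrangians in a plumbing of projective spaces.
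\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An object $P$ of a $\kk$-linear triangulated category is called \emph{$\IP^n[k]$-like} if
\[
\End^*(P)\cong\kk[t]/t^{n+1}\quad\text{with}\quad \deg t=k\,,
\]
and a \emph{$\IP^n[k]$-object} if it is Calabi--Yau as well. The case $n=1$ gives the spherical objects of Seidel and Thomas \cite{ST}. The case $k=2$ is due to Huybrechts and Thomas \cite{HT}, who attached to such an object an autoequivalence, its \emph{$\IP$-twist}.

Hochenegger and Krug \cite{HK1} proved, under mild numerical assumptions, that the category generated by a tree of $\IP$-objects does not depend on the ambient category. The same category therefore occurs inside derived categories of Hilbert schemes and inside Fukaya categories. This leads to two questions about its structure. Which $\IP$-objects does it contain, and what are its autoequivalences?

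For spherical objects, questions of this kind have been studied by Ishii and Uehara \cite{IU}, Abouzaid and Smith \cite{AS}, Bapat, Deopurkar and Licata \cite{BDL}, and Hara and Wemyss \cite{HW}, among others. For $n\ge2$, attention has centred on the relations between given twists. It is conjectured in \cite[\S4.2]{HK1} that the twists along an $A_m$-configuration satisfy only the obvious commutation relations. Freeness results for two twists were obtained by Torricelli \cite{Tor} and by Hochenegger and Krug \cite{HK2}. The t-structures on the category generated by a single $\IP$-object were classified by Bonfert \cite{Bon}.

In this paper we answer both questions. Fix $n\ge 2$, an even integer $k\ge2$, and an algebraically closed field $\kk$ of characteristic zero. Let $Q$ be a finite graph with $m_{ij}$ edges between the vertices $i\neq j$. We consider $\IP^n[k]$-objects $P_i$ with
\[
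\Hom^*(P_i,P_j)\cong\kk^{m_{ij}}[-nk/2]\quad\text{for } i\neq j\,.
\]
We call this a \emph{balanced $Q$-configuration}; see Definition~\ref{def:balanced} for the precise Calabi--Yau assumption. Every tree of $\IP^n[k]$-objects becomes balanced after shifting its members. Let $\cD_Q$ be the thick subcategory generated by the $P_i$, and let $\PT_i$ be the twist along $P_i$. The right-angled Artin group
\[
\Gamma=\genby{\,g_i\mid g_ig_j=g_jg_i\text{ if }m_{ij}=0\,}
\]
acts on $\cD_Q$ by $g_i\mapsto\PT_i$.

\begin{theoremalpha}\label{main:objects}
Let $F\in\cD_Q$ have non-zero class in the Grothendieck group. Then $\dim\End^*(F)\ge n+1$. Equality holds if and only if $F\cong w(P_i)[p]$ for some $w\in\Gamma$, some vertex $i$ and some $p\in\IZ$. In particular, every $\IP^n[k]$-like object of $\cD_Q$ has this form.
\end{theoremalpha}

No finite or tame type assumption is made on $Q$. The proof is effective: unless $F$ is a shifted generator, one of the functors $\PT_i^{\pm1}$ decreases its \emph{length} $\ell(F)$, the number of shifted generators in its minimal model.

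Let $\Aut(\cD_Q)$ be the group of autoequivalences given by dg-bimodules. Let $\Std(\cD_Q)$ be the subgroup of those which permute the isomorphism classes of the $P_i$.

\begin{theoremalpha}\label{main:aut}
Let $Q$ be connected with at least two vertices. Then
\[
\Aut(\cD_Q)\cong\Gamma\rtimes\bigl(\IZ[1]\times\Std(\cD_Q)\bigr)\,.
\]
Moreover, $\cD_Q$ is equivalent to $\cD_{Q'}$ as a triangulated category if and only if $Q\cong Q'$.
\end{theoremalpha}

The main point is that there are no further autoequivalences. We deduce this from Theorem~\ref{thm:simultaneous}, which moves a whole configuration of $\IP$-objects into standard position by a single element of $\Gamma$. Along the way we need the injectivity of $\Gamma\to\Aut(\cD_Q)$, which for $Q=A_m$ is the case of even $k$ of the conjecture mentioned above.

The method also gives information on arbitrary objects.

\begin{theoremalpha}\label{main:length}
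For every indecomposable $F\in\cD_Q$ there is a $w\in\Gamma$ such that
\[
\ell(wF)\le3\dim\End^*(F)\,,
\]
or such that $wF\in\genby{P_i,P_j}$ for two vertices with $m_{ij}=1$.
\end{theoremalpha}

Our starting point is the \emph{spherification} of \cite{HK2}, an algebraic version of the push-forward to the total space of a deformation used in \cite{HT}. It turns the $P_i$ into spherical objects. We show that its target is governed by a zigzag algebra in which every edge of $Q$ is doubled. The key step is a lower bound for the endomorphisms of a module over this algebra which no single twist can shorten. The count behind it resembles Crawley-Boevey's formula for preprojective algebras \cite[Lem.~1]{CB}. The doubling of the edges makes the bound positive for every graph.

We do not treat odd $k$ or $n=1$. The other conjecture discussed in \cite{HK1}, the derived invariance of $\Ho^*(\mathcal O_X)$, is not settled here.

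The paper is organised as follows. Section~\ref{sec:prelim} contains the definitions and the formality statement that we need. In Section~\ref{sec:sph} we pass to the zigzag algebra, and in Section~\ref{sec:zigzag} we prove the key estimate. Theorems~\ref{main:objects} and~\ref{main:length} are proved in Section~\ref{sec:objects}, and Theorem~\ref{main:aut} in Section~\ref{sec:aut}. Section~\ref{sec:examples} gives geometric applications.

\section{Configurations, minimal models and twists}\label{sec:prelim}

\subsection{Conventions}

Triangulated categories are $\kk$-linear, idempotent complete and dg-enhanced. Modules are right dg-modules, and $\Perf(C)$ is the perfect derived category of a dg-algebra $C$. The dimension of a graded vector space means its total dimension. We set
\[
d=nk\,,\qquad h=d/2\,,\qquad\text{so that}\quad h\ge k\ge2\,.
\]
We put $m_{ii}=0$, and we call $i$ and $j$ \emph{adjacent} if $m_{ij}>0$.

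A finite-dimensional graded algebra $C$ is \emph{symmetric of degree $N$} if there is a linear form $\tau\colon C\to\kk$, supported in degree $N$, such that the pairing $\tau(xy)$ is non-degenerate and $\tau(xy)=(-1)^{|x||y|}\tau(yx)$.

\subsection{Balanced configurations}

\begin{definition}\label{def:balanced}
A \emph{balanced $Q$-configuration} in a triangulated category $\cT$ is a collection of $\IP^n[k]$-like objects $P_i$, indexed by the vertices of $Q$, such that
\begin{enumerate}
\item $\Hom^*(P_i,P_j)\cong\kk^{m_{ij}}[-h]$ for $i\neq j$;
\item the algebra $A=\End^*(\bigoplus_iP_i)$ is symmetric of degree $d$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:trees}
Condition (2) follows from Serre duality if $\cT$ is the derived category of a smooth projective variety of dimension $d$ with trivial canonical bundle.

In any $\cT$, a tree of $\IP^n[k]$-objects in the sense of \cite{HK1} becomes balanced after suitable shifts. Indeed, for each edge, the generators of $\Hom^*(P_i,P_j)$ and $\Hom^*(P_j,P_i)$ have degrees adding up to $d$, and both of their products are non-zero. Moving outwards from one vertex, we can choose the shifts to achieve (1) and the values of $\tau$ on the spaces $\End^d(P_i)$ to achieve (2).
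\end{remark}

Let $e_i$ be the identity of $P_i$ and let $t_i$ be a generator of $\End^k(P_i)$. Put $R=A^0=\bigoplus_i\kk e_i$ and $E=\bigoplus_{i\ne j}e_iAe_j$. For degree reasons,
\begin{equation}\label{eq:products}
t_iE=Et_i=0\,,\qquad E\cdot E\subset\textstyle\bigoplus_i\kk t_i^n\,.
\end{equation}
In particular, the $t_i$ are central. We can rescale them so that $\tau(t_i^n)=1$ and choose dual bases of $e_iEe_j$ and $e_jEe_i$. This shows that $A$ depends only on $Q$, $n$ and $k$.

The next statement is essentially \cite[Prop.~4.3]{HK1}. We include a proof because we allow multiple edges and drop the assumption $\gcd(k,h)>1$.

\begin{proposition}\label{prop:formal}
The algebra $A$ is intrinsically formal. Hence $\cD_Q=\genby{P_i\mid i\in Q}$ is equivalent to $\Perf(A)$, with $P_i$ corresponding to $e_iA$.
\end{proposition}

\begin{proof}
By the theorems of Kadeishvili and Keller recalled in \cite[\S1]{HK1}, it suffices to show that $\HH^{q,2-q}(A,A)=0$ for $q\ge3$. This group is a subquotient of the space of $R$-bimodule maps $\Tor_q^A(R,R)\to A$ of degree $2-q$; see \cite[\S3]{HK1}.

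As an algebra over $R$, $A$ is generated by the $t_i$ and by $E$. The generators have degree at least $k$, and the relations have degree at least $h+k$. The description of $\Tor$ by Butler and King \cite{BK}, in the form of \cite[Rem.~3.6]{HK1}, shows that $\Tor^A_{2p}(R,R)$ lies in degrees $\ge p(h+k)$ and that $\Tor^A_{2p+1}(R,R)$ lies in degrees $\ge p(h+k)+k$. So for $q\ge4$, a map of degree $2-q$ lands in degrees $>2h$, where $A$ vanishes.

For $q=3$, we use that $\Tor^A_3(R,R)$ is a subquotient of $A^+\otimes_RA^+\otimes_RA^+$, where $A^+$ is the part of positive degree. Consider a bimodule map of degree $-1$ on this tensor product, and a tensor whose factors are powers of the $t_i$ or elements of the spaces $e_iEe_j$. If no factor is in $E$, the image is an element of odd degree in some $e_iAe_i$. If one factor is in $E$, the image is an element of degree $>h$ in some $e_iAe_j$ with $i\ne j$. If at least two factors are in $E$, the image has degree $>2h$. In each case it is zero. As $R$-bimodules are semisimple, this finishes the proof.
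\end{proof}

From now on we identify $\cD_Q$ with $\Perf(A)$.

\subsection{Minimal models}\label{sec:minimal}

Let $C=R\oplus C^+$ be a finite-dimensional graded algebra with $C^+$ in degrees $\ge2$. By \cite{Sch}, every $F\in\Perf(C)$ has a \emph{minimal model}
\[
(V\otimes_RC,\partial)\,,\qquad\partial(V)\subset V\otimes_RC^+\,,
\]
where $V=\bigoplus_iV_i$, with $V_i=Ve_i$, is a finite-dimensional graded $R$-module. We have $V\cong\Ho^*(F\otimes^L_CR)$, so the numbers
\[
v_i(F)=\dim V_i\,,\qquad u_i(F)=\sum_jm_{ij}v_j(F)\,,\qquad\ell(F)=\sum_iv_i(F)
\]
depend only on $F$. The \emph{support} of $F$ is the full subgraph on the vertices with $v_i(F)>0$. The Grothendieck group is free on the classes $[e_iC]$, and $[F]=\sum_i\chi(V_i)[e_iC]$.

Suppose that $C$ is symmetric. The supertrace on $\End_\kk(V)$, tensored with $\tau$, gives a linear form $\Tr$ on the graded algebra $\End_C(V\otimes_RC)$ which vanishes on graded commutators. The differential of this algebra is the graded commutator with $\partial$. Hence $\Tr$ vanishes on coboundaries.

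\subsection{$\IP$-twists}\label{sec:twists}

The twist $\PT_i$ is the tensor product with the bimodule $M_i=\Cone(L_i\to A)$. Here
\[
L_i=\Cone\bigl(Ae_i\otimes e_iA[-k]\longrightarrow Ae_i\otimes e_iA\bigr)\,,\qquad x\otimes y\mapsto xt_i\otimes y-x\otimes t_iy\,,
\]
and the map $L_i\to A$ is given by multiplication. Rescaling $t_i$ does not change $M_i$ up to isomorphism. We use the following standard facts; see \cite[\S2]{HT} and \cite{HK2}.
\begin{itemize}
\item $\PT_i$ is an autoequivalence. It sends $P_i$ to a shift of $P_i$. As $k$ is even, it acts trivially on the Grothendieck group.
\item If $i\ne j$ are not adjacent, then $\PT_i(P_j)\cong P_j$ and $\PT_i\PT_j\cong\PT_j\PT_i$.
\item The twist $\PT_P$ along a $\IP$-object $P$ depends only on $P$ up to shift, and $\Phi\PT_P\Phi^{-1}\cong\PT_{\Phi(P)}$ for $\Phi\in\Aut(\cD_Q)$.
\end{itemize}

\section{From $\IP$-objects to a zigzag algebra}\label{sec:sph}

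Choose $\lambda_i\in\kk\setminus\{0\}$ and put $t=\sum_i\lambda_it_i$. This is a central element of even degree, so it gives a natural morphism $t_F\colon F\to F[k]$ for $F\in\cD_Q$. Following \cite[\S3.3]{HK2}, we consider the dg-algebra
\[
B=A\otimes\kk[\eps]/\eps^2\,,\qquad\deg\eps=k-1\,,\qquad\partial\eps=t\,,
\]
where the tensor product is the graded one. We also define a graded algebra
\[
Z=R\oplus Y\oplus\textstyle\bigoplus_i\kk z_i\,,\qquad Y=E\oplus E\eps\,,\qquad z_i=t_i^n\eps\,.
\]
Its multiplication is that of $B$, except that we set $E\cdot E=0$. It is symmetric of odd degree $N=d+k-1$, with $\tau(z_i)=\tau(t_i^n)$. Moreover,
\[
\dim e_jYe_i=2m_{ij}\,,\qquad Y\cdot Y\subset\textstyle\bigoplus_i\kk z_i\,,\qquad z_iZ^+=Z^+z_i=0\,.
\]
So $Z$ is a graded zigzag algebra of $Q$ with all edges doubled.

\begin{lemma}\label{lem:Bformal}
The dg-algebras $B$ and $Z$ are quasi-isomorphic, compatibly with the idempotents $e_i$ and with the augmentations to $R$.
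\end{lemma}

\begin{proof}
Let $B'\subset B$ be spanned by $R$, $E$, $E\eps$ and the elements $t_i^{n-1}\eps$, $t_i^n$, $t_i^n\eps$. Since $n\ge2$, it follows from \eqref{eq:products} that $t_i^{n-1}\eps$ and $t_i^n$ annihilate all elements of positive degree in $B'$. Hence $B'$ is a dg-subalgebra, and these elements span a dg-ideal $J\subset B'$ with $B'/J=Z$. We have $\partial(t_i^{l-1}\eps)=\lambda_it_i^l$. For $l=n$ this shows that $J$ is acyclic. For $1\le l<n$ it shows that $B/B'$ is acyclic. Thus $B\leftarrow B'\to Z$ are quasi-isomorphisms.
\end{proof}

Let $\Sph\colon\cD_Q\to\Perf(B)\cong\Perf(Z)$ be the functor induced by $-\otimes_AB$. It sends $P_i$ to $S_i=e_iZ$. As $Z$ is symmetric, $S_i$ is a spherical object of $\Perf(Z)$. By \cite[\S2]{ST}, its twist $\TT_i$ is an autoequivalence, with
\begin{align*}
\TT_i(G)&=\Cone\bigl(\Hom^\bullet(S_i,G)\otimes S_i\to G\bigr)\,,\\
\TT_i^{-1}(G)&=\Cone\bigl(G\to\Hom^\bullet(G,S_i)^\vee\otimes S_i\bigr)[-1]\,.
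\end{align*}
Parts (2) and (3) of the next proposition go back to \cite{HT} and \cite{HK2}.

\begin{proposition}\label{prop:sph}
Let $F,F'\in\cD_Q$.
\begin{enumerate}
\item $v_i(\Sph F)=v_i(F)$ for all $i$.
\item $\dim\Hom^*(\Sph F,\Sph F')$ is twice the dimension of the kernel of $t$ acting on $\Hom^*(F,F')$.
\item $\Sph(\PT_i^{\pm1}F)\cong\TT_i^{\pm1}(\Sph F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Bformal}, $\Sph F\otimes^L_ZR\cong F\otimes^L_AR$, which gives (1). For (2), use adjunction and the fact that $B=\Cone(t\colon A[-k]\to A)$ as an $A$-bimodule.

For (3), define $L_i$ using the generator $\lambda_it_i$. Then
\[
L_i\otimes_AB=Ae_i\otimes(\kk\xi\oplus\kk\eta)\otimes e_iB\,,\qquad\partial\xi=0\,,\quad\partial\eta=t\xi-\xi t\,.
\]
Define a map of $A$-$B$-bimodules $L_i\otimes_AB\to Be_i\otimes e_iB$ by
\[
\xi\mapsto e_i\otimes e_i\,,\qquad\eta\mapsto\eps e_i\otimes e_i-e_i\otimes e_i\eps\,.
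\]
It commutes with the differentials and with the multiplication maps to $B$. It is bijective because $Be_i=Ae_i\oplus A\eps e_i$. Hence $M_i\otimes_AB\cong\Cone(Be_i\otimes e_iB\to B)$ as $A$-$B$-bimodules. This gives $\Sph\PT_i\cong\TT_i\Sph$, and the statement for the inverses follows.
\end{proof}

\section{Modules over the zigzag algebra}\label{sec:zigzag}

In this section, $G=(V\otimes_RZ,\partial)$ is a minimal model of a non-zero object of $\Perf(Z)$. We abbreviate $v_i=v_i(G)$ and $u_i=u_i(G)$.

\subsection{The effect of a twist}

The complex $\Hom^\bullet(S_i,G)$ is
\[
Ge_i=V_i\oplus W_i\oplus V_iz_i\,,\qquad W_i=V\otimes_RYe_i\,,\qquad\dim W_i=2u_i\,.
\]
Its differential has three components. For $x\in V_i$ we have
\[
\partial x=\alpha_i(x)+y_i(x)z_i\qquad\text{with}\quad\alpha_i\colon V_i\to W_i\,,\quad y_i\colon V_i\to V_i\,.
\]
On $W_i$, the differential is the map $\beta_i\colon W_i\to V_iz_i$ given by $\beta_i(x\otimes c)=\alpha(x)c$, where $\alpha=\bigoplus_j\alpha_j$. Define graded subspaces $K_i,U_i\subset V_i$ and numbers $r_i,s_i$ by
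\[
K_i=\ker\alpha_i\,,\qquad U_iz_i=\im\beta_i\,,\qquad r_i=\rk\alpha_i\,,\qquad s_i=\rk\beta_i\,.
\]
Put $K=\bigoplus_iK_i$ and $U=\bigoplus_iU_i$. Since $\beta_i\alpha_i=0$, we have
\begin{equation}\label{eq:ranks}
r_i+s_i\le2u_i\,,\qquad r_i\le v_i\,,\qquad s_i\le v_i\,.
\end{equation}
The pairing on $Y$ is perfect. So $U$ is spanned by the coefficients of the elements $\alpha(x)\in V\otimes_RY$ with respect to a basis of $Y$. In particular,
\begin{equation}\label{eq:U}
\alpha(V)\subset U\otimes_RY\,.
\end{equation}
Because $Y$ lies in degrees $\ge2$, the coefficients of $\alpha(x)$ have strictly smaller degree than $x$.

\begin{lemma}\label{lem:twist}
The functors $\TT_i^{\pm1}$ do not change $v_j$ for $j\neq i$, and
\[
v_i(\TT_iG)=v_i+2(u_i-s_i)\,,\qquad v_i(\TT_i^{-1}G)=v_i+2(u_i-r_i)\,.
\]
The function $p\mapsto v_i(\TT_i^pG)$ on $\IZ$ is convex.
\end{lemma}

\begin{proof}
Apply $-\otimes^L_ZR$ to the cones defining $\TT_i^{\pm1}G$. Nothing changes at the vertices $j\ne i$.

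For $\TT_iG$, we get at the vertex $i$ the cone of the projection $Ge_i\to V_i$. The kernel of this projection is the complex $\beta_i\colon W_i\to V_iz_i$. Its cohomology has dimension $2u_i+v_i-2s_i$.

For $\TT_i^{-1}G$, note that $f\mapsto\tau\circ f$ identifies $\Hom^\bullet(G,S_i)$ with a shift of $(Ge_i)^\vee$. For $x\in V_i$, the coefficient of $e_i$ in $f(x)$ is $\tau(f(xz_i))/\tau(z_i)$. So the map $V_i\to\Hom^\bullet(G,S_i)^\vee$ is injective, and its image corresponds to $V_iz_i\subset Ge_i$. Its cokernel is a shift of the complex $\alpha_i\colon V_i\to W_i$, whose cohomology has dimension $2u_i+v_i-2r_i$.

By \eqref{eq:ranks}, the two formulas give $v_i(\TT_iG)+v_i(\TT_i^{-1}G)\ge2v_i$. Applying this to all $\TT_i^pG$ proves convexity.
\end{proof}

\begin{definition}
We call $G$ \emph{reduced} if $\ell(\TT_i^{\pm1}G)\ge\ell(G)$ for all $i$ and both signs. By Lemma~\ref{lem:twist}, this means that $r_i\le u_i$ and $s_i\le u_i$ for all $i$.
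\end{definition}

\subsection{Counting endomorphisms}

Put $c_i=v_i-r_i$ if $r_i=s_i$, and $c_i=0$ otherwise. Put $\delta=1$ if $\alpha\neq0$, and $\delta=0$ otherwise.

\begin{proposition}\label{prop:count}
We have
\[
\tfrac12\dim\End^*(G)\ \ge\ 2\delta+\sum_i\bigl(v_i(u_i-v_i)+(v_i-r_i)(v_i-s_i)+c_i\bigr)\,.
\]
\end{proposition}

\begin{proof}
A $Z$-linear endomorphism of $G$ is determined by its restriction to $V$. So the endomorphism complex is $C_0\oplus C_1\oplus C_2$, where
\[
C_0=\bigoplus_i\Hom_\kk(V_i,V_i)\,,\quad C_1=\bigoplus_i\Hom_\kk(V_i,W_i)\,,\quad C_2=\bigoplus_i\Hom_\kk(V_i,V_iz_i)\,.
\]
Its differential $Df=\partial f-(-1)^{|f|}f\partial$ satisfies $D(C_1)\subset C_2$ and $D(C_2)=0$. Put
\[
\nu=\sum_iv_i^2=\dim C_0=\dim C_2\,,\qquad\kappa=\sum_i(v_i-r_i)(v_i-s_i)\,.
\]
We bound the rank of $D$ using the subspaces
\[
C_0'=\{f\in C_0\mid f(U)=0,\ f(V)\subset K\}\,,\qquad C_2'=\{f\in C_2\mid f(K_i)\subset U_iz_i\text{ for all }i\}\,.
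\]
The first has dimension $\kappa$, and the second has codimension $\kappa$ in $C_2$.

\emph{Step 1.} Let $f\in C_1$ and $x\in K_i$. Then $f(\partial x)=f(y_ix)z_i=0$, so $(Df)(x)=\beta_i(f(x))$. Hence $D(C_1)\subset C_2'$.

\emph{Step 2.} Let $f\in C_0'$ be homogeneous and let $x\in V_i$. By \eqref{eq:U},
\[
(Df)(x)=\bigl(y_if-(-1)^{|f|}fy_i\bigr)(x)\,z_i\,.
\]
So $D(C_0')\subset C_2$, and the induced map $\theta\colon C_0'\to C_2/C_2'$ is a direct sum of maps
\[
\theta_i\colon\Hom_\kk(V_i/U_i,K_i)\to\Hom_\kk(K_i,V_i/U_i)\,.
\]
We claim that $\dim\ker\theta_i\ge c_i$. Let $\sigma$ be the operator $x\mapsto(-1)^{|x|}x$. Let $a,b\colon K_i\to V_i/U_i$ be induced by the identity and by $\sigma y_i$, respectively. Then $\sigma\theta_i(f)=bfa-afb$. We may assume that $r_i=s_i$, so that $K_i$ and $V_i/U_i$ both have dimension $c_i$. If $a$ is invertible, the kernel of $f\mapsto bfa-afb$ is isomorphic to the centraliser of $a^{-1}b$, which has dimension at least $c_i$. By semicontinuity, the same bound holds for every linear map $a$. This proves the claim. Thus $\rk\theta\le\kappa-\sum_ic_i$.

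\emph{Step 3.} Suppose that $\alpha\ne0$, that is, $K\neq V$. Then the identity is a cocycle in $C_0\setminus C_0'$. Moreover, $\Tr$ does not vanish on $C_2'$. To see this, choose a graded projection $\pi$ of some $V_i$ onto a line with $\pi(K_i)=0$, and take the map $x\mapsto\pi(x)z_i$. On the other hand, $\Tr$ vanishes on the image of $D$.

Let $C_0''$ be a complement of $C_0'$ in $C_0$, chosen to contain the identity if $\delta=1$. The three steps give
\[
\dim D(C_0'')\le\nu-\kappa-\delta\,,\qquad\dim D(C_0'\oplus C_1)\le(\nu-\kappa)+\rk\theta-\delta\,.
\]
Therefore $\rk D\le2\nu-\kappa-\sum_ic_i-2\delta$. The assertion follows, since $\frac12\dim\End^*(G)=\nu+\sum_iv_iu_i-\rk D$.
\end{proof}

The terms $v_i(u_i-v_i)$ are negative exactly on the set
\[
I=\{i\mid v_i>u_i\}\,.
\]
We show that, for reduced $G$, they are outweighed by the other terms. Note that
\begin{equation}\label{eq:neighbour}
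v_i>u_i\ \text{ and }\ m_{ij}>0\qquad\Longrightarrow\qquad v_j\le u_i<v_i\le u_j\,.
\end{equation}
So no two vertices of $I$ are adjacent. Put $\bar v_i=\min\{u_i,v_i\}$ and $\bar u_i=\sum_jm_{ij}\bar v_j$.

\begin{proposition}\label{prop:reduced}
We have $\bar u_j\ge\bar v_j$ for all $j$. If $G$ is reduced, then
\[
\tfrac12\dim\End^*(G)\ \ge\ 2\delta+\sum_j\bar v_j(\bar u_j-\bar v_j)+\sum_{i\in I}(v_i-u_i)\,.
\]
\end{proposition}

\begin{proof}
If $j$ has no neighbour in $I$, then $\bar u_j=u_j\ge\bar v_j$. This covers all $j\in I$, and for these we have $\bar u_j=\bar v_j$. If $j$ has a neighbour $i\in I$, then $\bar u_j\ge\bar v_i=u_i\ge v_j=\bar v_j$. This proves the first assertion.

For $j\notin I$ we have $\bar v_j=v_j$ and $\bar u_j=u_j-\sum_{i\in I}m_{ij}(v_i-u_i)$. Hence
\begin{equation}\label{eq:bar}
\sum_j\bar v_j(\bar u_j-\bar v_j)=\sum_{j\notin I}v_j(u_j-v_j)-\sum_{i\in I}u_i(v_i-u_i)\,.
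\end{equation}
Now let $G$ be reduced and $i\in I$. Then
\[
(v_i-r_i)(v_i-s_i)+c_i\ge(v_i-u_i)^2+(v_i-u_i)\,.
\]
Indeed, either $r_i=s_i=u_i$ and $c_i=v_i-u_i$, or both factors on the left are at least $v_i-u_i$ and one of them is larger. So the term of $i$ in Proposition~\ref{prop:count} is at least $-u_i(v_i-u_i)+(v_i-u_i)$. The term of $j\notin I$ is at least $v_j(u_j-v_j)$. We conclude by \eqref{eq:bar}.
\end{proof}

\begin{corollary}\label{cor:spherical}
If $G$ is reduced and $\dim\End^*(G)=2$, then $\ell(G)=1$.
\end{corollary}

\begin{proof}
Both sums in Proposition~\ref{prop:reduced} are non-negative, so $\delta=0$. Then $r_i=s_i=0$ and $c_i=v_i$ for all $i$. Proposition~\ref{prop:count} now gives $1\ge\sum_i(v_iu_i+v_i)\ge\ell(G)$.
\end{proof}

\section{Classification of $\IP$-objects}\label{sec:objects}

By Proposition~\ref{prop:sph}, if $F\in\cD_Q$ has minimal length in its $\Gamma$-orbit, then $\Sph F$ is reduced. This holds for every choice of the $\lambda_i$.

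\begin{proof}[Proof of Theorem~\ref{main:objects}]
Let $(V\otimes_RA,\partial)$ be a minimal model of $F$. We have
\[
\Tr(t_F^n)=\sum_i\lambda_i^n\,\tau(t_i^n)\,\chi(V_i)\,.
\]
Since $[F]\ne0$ and $\kk$ has characteristic zero, this is a non-zero polynomial in the $\lambda_i$. Choose the $\lambda_i\in\kk\setminus\{0\}$ such that it does not vanish. Then $t_F^n\ne0$ in $\End^*(F)$. So $1,t_F,\dots,t_F^n$ are linearly independent, and $\dim\End^*(F)\ge n+1$.

Suppose that equality holds. Then $\End^*(F)=\kk[t_F]/t_F^{n+1}$, so $\dim\End^*(\Sph F)=2$ by Proposition~\ref{prop:sph}(2). Let $F'$ have minimal length in the $\Gamma$-orbit of $F$. Then $\Sph F'$ is reduced, and it is the image of $\Sph F$ under an autoequivalence. By Corollary~\ref{cor:spherical}, $\ell(F')=1$. This means that $F'$ is a shift of some $P_i$. The converse is clear.

Finally, a $\IP^n[k]$-like object has $\chi(F,F)=n+1$ because $k$ is even. So its class is non-zero.
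\end{proof}

\begin{remark}
The assumption $n\ge2$ is necessary. For an $A_2$-configuration of spherical objects, the cone of the non-zero morphism between suitable shifts of them is again spherical. Its class is not $\pm[P_i]$, so it does not come from a generator by $\IP^1$-twists and a shift.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main:length}]
We may assume that $F$ has minimal length in its orbit. We use the notation of Section~\ref{sec:zigzag} for $G=\Sph F$, and we put $\omega=\sum_j\bar v_j(\bar u_j-\bar v_j)$. Propositions~\ref{prop:sph}(2) and~\ref{prop:reduced} give
\[
\dim\End^*(F)\ge\omega+\sum_{i\in I}(v_i-u_i)\,,\qquad\text{while}\qquad\ell(F)=\sum_j\bar v_j+\sum_{i\in I}(v_i-u_i)\,.
\]
So the bound on the length follows if $\sum_j\bar v_j\le3\omega$.

The minimal model of $F$ splits along the connected components of its support. Hence the support is connected. If it is a single vertex, all $\bar v_j$ vanish. Otherwise $\bar v_j>0$ exactly on the support. Call a vertex $j$ of the support \emph{tight} if $\bar u_j=\bar v_j$, and \emph{loose} if $\bar u_j>\bar v_j$.

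Suppose that two tight vertices $i$ and $j$ are adjacent. Then
\[
\bar v_i=\bar u_i\ge m_{ij}\bar v_j=m_{ij}\bar u_j\ge m_{ij}^2\bar v_i\,.
\]
So $m_{ij}=1$, and neither vertex has another neighbour in the support. Thus $F\in\genby{P_i,P_j}$.

Otherwise every tight vertex has a loose neighbour, and therefore
\[
\sum_j\bar v_j\le\sum_{l\text{ loose}}(\bar v_l+\bar u_l)=\sum_{l\text{ loose}}\bigl(2\bar v_l+(\bar u_l-\bar v_l)\bigr)\le3\omega\,.\qedhere
\]
\end{proof}

\section{The group of autoequivalences}\label{sec:aut}

In this section, $Q$ is connected and has at least two vertices. We fix any choice of the $\lambda_i$.

\subsection{Relations and stabilisers}

The next proof is the usual ping-pong argument for right-angled Artin groups; compare \cite{Kob}, and \cite{Lic} for free groups and zigzag algebras. We write $A=\bigoplus_iP_i$ for the free module.

\begin{proposition}\label{prop:faithful}
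For $1\neq w\in\Gamma$, there is a vertex $i$ with $v_i(wA)>u_i(wA)$. Consequently, $\Gamma\to\Aut(\cD_Q)$ is injective, and its image meets $\IZ[1]\times\Std(\cD_Q)$ trivially.
\end{proposition}

\begin{proof}
Let $X_i$ be the class of objects $F\in\cD_Q$ with $v_i(F)>u_i(F)$. For $p\ne0$ we have:
\begin{enumerate}
\item[(a)] $\PT_j^p(X_i)\subset X_i$ if $j\ne i$ is not adjacent to $i$;
\item[(b)] $\PT_i^p(X_j)\subset X_i$ if $j$ is adjacent to $i$;
\item[(c)] $\PT_i^p(A)\in X_i$.
\end{enumerate}
These follow from Proposition~\ref{prop:sph} and Lemma~\ref{lem:twist}. In (a), neither $v_i$ nor $u_i$ changes. In (b), an object $F\in X_j$ has $v_i<u_i$ by \eqref{eq:neighbour}, so $v_i(\PT_i^{\pm1}F)\ge2u_i-v_i>u_i>v_i$. By convexity, $v_i(\PT_i^pF)>u_i$ for all $p\ne0$. For (c) we argue in the same way, using $v_i(A)=1\le u_i(A)$ and $v_i(\PT_i^{\pm1}A)=1+2u_i(A)$.

Write $w=g_{i_1}^{p_1}\cdots g_{i_q}^{p_q}$ with $q$ minimal. We show by induction on $q$ that $wA\in X_{i_1}$. Move the first factor to the right until it meets a factor whose vertex $i_c$ is adjacent to $i_1$, or reaches the end of the word. By minimality, none of the factors it passes has vertex $i_1$. We get $w=w''g_{i_1}^{p_1}w'$, where $w''$ preserves $X_{i_1}$ by (a). If $w'$ is the empty word, we apply (c). Otherwise $w'A\in X_{i_c}$ by induction, and we apply (b).

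If $\Phi\in\IZ[1]\times\Std(\cD_Q)$, then $v_i(\Phi A)=1\le u_i(\Phi A)$ for all $i$. This gives the remaining assertions.
\end{proof}

Let $\Gamma_i\subset\Gamma$ be generated by the $g_l$ with $m_{il}=0$, including $g_i$.

\begin{corollary}\label{cor:stabiliser}
An element $w\in\Gamma$ sends $P_i$ to a shift of $P_i$ if and only if $w\in\Gamma_i$.
\end{corollary}

\begin{proof}
The generators of $\Gamma_i$ preserve $P_i$ up to shift. Conversely, if $w$ does so, then it commutes with $\PT_i$ in $\Aut(\cD_Q)$. By Proposition~\ref{prop:faithful}, $w$ commutes with $g_i$ in $\Gamma$. The centraliser of $g_i$ is $\Gamma_i$ by \cite{Ser}.
\end{proof}

\subsection{Moving configurations into standard position}

Theorem~\ref{main:objects} treats one $\IP$-object at a time. We next treat two.

\begin{lemma}\label{lem:pair}
Let $i\ne j$, and let $F$ lie in the $\Gamma$-orbit of $P_j$. If $\dim\Hom^*(P_i,F)\le m_{ij}$, then $F$ is a shift of $xP_j$ for some $x\in\Gamma_i$.
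\end{lemma}

\begin{proof}
The assumptions are invariant under $\Gamma_i$, so let $F$ have minimal length in its $\Gamma_i$-orbit. We use the notation of Section~\ref{sec:zigzag} for $G=\Sph F$, and we put $m=m_{ij}$. Since $[F]=[P_j]$, we have $v_j\ge1$. It suffices to show that $\ell(F)=1$.

Assume that $\ell(F)>1$. The object $G$ is the image of $S_j$ under an autoequivalence, so it is not reduced, by Corollary~\ref{cor:spherical}. Hence there is a vertex $l$ with
\begin{equation}\label{eq:l}
v_l\ge\max\{r_l,s_l\}>u_l\,.
\end{equation}
By the minimality of $F$, the vertex $l$ is adjacent to $i$. In particular $v_l>v_i$.

The space $\ker\beta_i/\im\alpha_i$ is a subquotient of $\Ho^*(Ge_i)=\Hom^*(S_i,G)$. The latter has dimension at most $2m$ by Proposition~\ref{prop:sph}(2). Thus
\begin{equation}\label{eq:pair}
2(u_i-v_i)\le2u_i-r_i-s_i\le2m\,.
\end{equation}
If $l\ne j$, then $u_i\ge v_l+mv_j>v_i+m$, which contradicts \eqref{eq:pair}. So $l=j$, hence $m\ge1$, and
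\[
u_i\ge mv_j\ge m(u_j+1)\ge m(mv_i+1)\ge v_i+m\,.
\]
By \eqref{eq:pair}, all these inequalities are equalities, and $r_i=s_i=v_i$. From $u_i=mv_j$ and $u_j=mv_i$ we see that $V$ vanishes at all other neighbours of $i$ and of $j$. From $v_j=u_j+1$ and \eqref{eq:l} we get $r_j=v_j$ or $s_j=v_j$.

Put $V'=V_i\oplus V_j\ne0$. Then $\alpha(V')\subset V'\otimes_RY$, and $U_i\oplus U_j$ is spanned by the coefficients of the elements of $\alpha(V')$. Recall that the coefficients of $\alpha(x)$ have smaller degree than $x$. If $r_j=v_j$, then $\alpha$ is injective on $V'$, although it kills the vectors of lowest degree. If $s_j=v_j$, then $U_i\oplus U_j=V'$, although $U_i\oplus U_j$ vanishes in the highest degree of $V'$. Both cases are impossible.
\end{proof}

\begin{theorem}\label{thm:simultaneous}
Let $F_1,\dots,F_q\in\cD_Q$ be $\IP^n[k]$-like objects. Assume for all $a\ne b$ that $[F_a]\neq\pm[F_b]$ and that $\Hom^*(F_a,F_b)$ is concentrated in degrees of one parity. Then there are an element $w\in\Gamma$, distinct vertices $i_1,\dots,i_q$ and integers $p_a$ such that
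\[
F_a\cong w(P_{i_a})[p_a]\qquad\text{for all }a\,.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{main:objects}, $F_a$ is a shift of $w_aP_{i_a}$ for some $w_a\in\Gamma$. As $[F_a]=\pm[P_{i_a}]$, the vertices $i_a$ are distinct. For $a\ne b$, the parity assumption gives
\[
\dim\Hom^*(P_{i_a},w_a^{-1}w_bP_{i_b})=|\chi(F_a,F_b)|=m_{i_ai_b}\,.
\]
By Lemma~\ref{lem:pair} and Corollary~\ref{cor:stabiliser}, there is an $x\in\Gamma_{i_a}$ with $x^{-1}w_a^{-1}w_b\in\Gamma_{i_b}$. So the cosets $w_a\Gamma_{i_a}$ intersect pairwise.

The group $\Gamma$ is the vertex set of a CAT(0) cube complex, the universal cover of its Salvetti complex. A coset of a subgroup generated by some of the $g_l$ is the vertex set of a convex subcomplex; see \cite{Cha}. Finitely many convex subcomplexes which intersect pairwise have a common vertex, by the Helly property \cite[Thm.~2.2]{Rol}. Any $w\in\bigcap_aw_a\Gamma_{i_a}$ has the required property.
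\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:aut}]
Let $\Phi\colon\cD_{Q'}\to\cD_Q$ be an exact equivalence, and let $P'_a$ be the generators of $\cD_{Q'}$. The classes of the $\Phi(P_a')$ form a basis of the Grothendieck group, so Theorem~\ref{thm:simultaneous} applies. We get $w\in\Gamma$, a bijection $\pi$ between the vertex sets, and integers $p_a$ with
\[
w^{-1}\Phi(P_a')\cong P_{\pi(a)}[p_a]\,.
\]
Comparing the dimensions of the morphism spaces shows that $\pi$ preserves the numbers of edges. So $Q'\cong Q$. Conversely, isomorphic graphs give equivalent categories by Proposition~\ref{prop:formal}.

Now let $Q'=Q$ and $\Phi\in\Aut(\cD_Q)$. The morphisms between adjacent generators lie in degree $h$, so $p_a=p_b$ for adjacent $a$ and $b$. As $Q$ is connected, $w^{-1}\Phi\in\IZ[1]\times\Std(\cD_Q)$. This subgroup normalises $\Gamma$ by the last fact in Section~\ref{sec:twists}. It meets $\Gamma$ trivially by Proposition~\ref{prop:faithful}.
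\end{proof}

\begin{corollary}
Let $Q'$ be a finite graph without multiple edges. There is a fully faithful exact functor $\cD_{Q'}\to\cD_Q$ if and only if $Q'$ is isomorphic to a full subgraph of $Q$. Up to the action of $\Gamma$, the image of any such functor is generated by a subset of the $P_i$.
\end{corollary}

\begin{proof}
Let $F_a$ be the images of the generators. For $a\ne b$ we have $|\chi(F_a,F_b)|\le1<n+1$, so $[F_a]\neq\pm[F_b]$. Now apply Theorem~\ref{thm:simultaneous}. The converse follows from Proposition~\ref{prop:formal}.
\end{proof}

\section{Geometric examples}\label{sec:examples}

In this section $\kk=\IC$.

\subsection{Line bundles on hyperk\"ahler varieties}

Let $X$ be a projective irreducible hyperk\"ahler manifold of dimension $2n\ge4$, with Beauville--Bogomolov form $q$ and an ample class $H$. Every line bundle on $X$ is a $\IP^n[2]$-object. A line bundle $L$ has \emph{degree zero} if $q(c_1(L),H)=0$.

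\begin{corollary}
Let $F$ be a $\IP^n$-object in the thick subcategory of $\mathsf D^b(X)$ generated by all line bundles of degree zero. Then $F$ is obtained from one of these line bundles by a shift and a sequence of $\IP$-twists and inverse $\IP$-twists along them. In particular, $\operatorname{ch}(F)=\pm\operatorname{ch}(L)$ for a line bundle $L$.
\end{corollary}

\begin{proof}
Let $L$ be non-trivial of degree zero. The linear form $q(c_1(L),-)$ on $\Ho^{1,1}(X,\mathbb R)$ is non-zero and vanishes at $H$. So it takes both signs on the K\"ahler cone. In this situation, Verbitsky's vanishing theorem \cite[Thm.~5.6]{Ver} states that $\Ho^i(X,L)=0$ for $i\neq n$. Hence any finite set of line bundles $L_i$ of degree zero is a balanced configuration, with $m_{ij}=|\chi(L_j\otimes L_i^{-1})|$ for $i\ne j$. The object $F$ lies in the category generated by such a finite set, and Theorem~\ref{main:objects} applies.
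\end{proof}

\subsection{Hilbert schemes of points}

A tree $Q$ of $(-2)$-curves on a smooth projective surface $X$ induces a tree of $\IP^n$-objects on the Hilbert scheme $X^{[n]}$; see \cite[\S6]{HK1}. By Remark~\ref{rem:trees}, our theorems apply to the category that these objects generate, for every $n\ge2$ and every such tree with at least two vertices. For example, suppose that an autoequivalence of $\mathsf D^b(X^{[n]})$ maps this subcategory onto itself. Then, after composition with a unique element of $\Gamma$, it permutes the given $\IP^n$-objects up to shift.

\subsection{Exact Lagrangians in a plumbing}

Let $M$ be the plumbing at one point of two copies of $T^*\IC\IP^n$, or of two copies of $T^*\mathbb H\IP^n$, with $n\ge2$. Denote the two zero sections by $L_1$ and $L_2$. We use the conventions of \cite{AS} for the Fukaya category; in particular, Lagrangians are connected, oriented and relatively spin.

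\begin{corollary}
Let $L\subset M$ be a closed exact Lagrangian with vanishing Maslov class and $\chi(L)\neq0$. Then $\dim\Ho^*(L,\IC)\ge n+1$. If equality holds, then $L$ is isomorphic in the derived Fukaya category to a shift of $w(L_i)$, for some $i$ and some word $w$ in the $\IP$-twists along $L_1$ and $L_2$. In this case $[L]=\pm[L_i]$ in $\Ho_*(M,\IZ)$.
\end{corollary}

\begin{proof}
The Floer cohomology of a closed exact Lagrangian with itself is its ordinary cohomology ring. By Poincar\'e duality in Floer theory, $L_1$ and $L_2$ form an $A_2$-tree of $\IP^n[k]$-objects, with $k=2$ or $k=4$. By \cite[Thm.~1.1]{AS}, $L$ is equivalent to a twisted complex over $L_1$ and $L_2$ equipped with local systems. These are trivial, as the $L_i$ are simply connected. So $L$ lies in $\cD_{A_2}$, and its class is non-zero because $\chi(L)\ne0$. Theorem~\ref{main:objects} gives the first two assertions.

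In the case of equality, $L$ has the same intersection numbers with $L_1$ and $L_2$ as $\pm L_i$. The classes $[L_1]$ and $[L_2]$ form a basis of the middle homology of $M$, and the intersection form has determinant $(n+1)^2-1\ne0$. Hence $[L]=\pm[L_i]$.
\end{proof}

\begin{thebibliography}{BDL}

\bibitem[AS]{AS} M.~Abouzaid, I.~Smith, \emph{Exact Lagrangians in plumbings}, Geom. Funct. Anal. 22 (2012), arXiv:1107.0129.

\bibitem[BDL]{BDL} A.~Bapat, A.~Deopurkar, A.~M.~Licata, \emph{Spherical objects and stability conditions on 2-CY quiver categories}, Math. Z. 303 (2023).

\bibitem[Bon]{Bon} L.~Bonfert, \emph{Weight structures and t-structures on the triangulated category generated by a $\IP$-object}, arXiv:2610.21859.

\bibitem[BK]{BK} M.~C.~R.~Butler, A.~D.~King, \emph{Minimal resolutions of algebras}, J. Algebra 212 (1999).

\bibitem[Cha]{Cha} R.~Charney, \emph{An introduction to right-angled Artin groups}, Geom. Dedicata 125 (2007).

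\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000).

\bibitem[HW]{HW} W.~Hara, M.~Wemyss, \emph{Spherical and semibrick classifications}, arXiv:2205.11552.

\bibitem[HK1]{HK1} A.~Hochenegger, A.~Krug, \emph{Formality of $\IP$-objects}, Compos. Math. 155 (2019), arXiv:1709.06434.

\bibitem[HK2]{HK2} A.~Hochenegger, A.~Krug, \emph{Relations among $\IP$-twists}, arXiv:2207.14120.

\bibitem[HT]{HT} D.~Huybrechts, R.~P.~Thomas, \emph{$\IP$-objects and autoequivalences of derived categories}, Math. Res. Lett. 13 (2006), arXiv:math/0507040.

\bibitem[IU]{IU} A.~Ishii, H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. 71 (2005).

\bibitem[Kob]{Kob} T.~Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. 22 (2012).

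\bibitem[Lic]{Lic} A.~M.~Licata, \emph{On the 2-linearity of the free group}, arXiv:1606.06444.

\bibitem[Rol]{Rol} M.~Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Regensburg (1998).

\bibitem[Sch]{Sch} O.~M.~Schn\"urer, \emph{Perfect derived categories of positively graded DG algebras}, Appl. Categ. Structures 19 (2011).

\bibitem[ST]{ST} P.~Seidel, R.~P.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem[Ser]{Ser} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989).

\bibitem[Tor]{Tor} B.~C.~Torricelli, \emph{Projective twists and the Hopf correspondence}, arXiv:2006.12170.

\bibitem[Ver]{Ver} M.~Verbitsky, \emph{Quaternionic Dolbeault complex and vanishing theorems on hyperk\"ahler manifolds}, Compos. Math. 143 (2007), arXiv:math/0604303.

\end{thebibliography}

\end{document}
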